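\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Distributed Computation of Positive Linear Functions in the
Quadratic Gaussian CEO Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
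Several encoders observe a Gaussian source in independent Gaussian
noises. A decoder estimates, in mean square, any number of linear
combinations of the source and the observations with nonnegative
coefficients. We determine the rate-distortion region for any number
of encoders, any such coefficients and all distortion levels: Gaussian
quantization with successive Wyner-Ziv coding is optimal. With three
or more encoders, almost all of these functions lie outside the known
reductions to the CEO problem and to tree-structured many-help-one
problems. The converse rests on a monotone map built from posterior
means and optimal transport maps. We also show that the solution does
not extend componentwise to vector sources. Two independent problems
of this kind can be served jointly at a strictly smaller sum rate than
separately, even when the decoder wants every variable.
\end{abstract}

\IEEEpeerreviewmaketitle

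\section{Introduction}

Quantization followed by binning \cite{Berger,Tung} is the basic
architecture of distributed lossy source coding. Chen and Berger
\cite{ChenBerger} showed that with $L$ encoders it can be implemented
by at most $2L-1$ Wyner-Ziv steps. It is natural to ask for which
decoding tasks this architecture is optimal.

Let $X,N_1,\cdots,N_L$ be independent zero-mean Gaussian variables
with positive variances $\sigma_X^2,\sigma_1^2,\cdots,\sigma_L^2$, and
let encoder $i$ observe $Y_i=X+N_i$. Suppose that the decoder wants
\begin{equation}
Z=a_1Y_1+\cdots+a_LY_L.\label{target}
\end{equation}
If $a$ is proportional to $(\sigma_1^{-2},\cdots,\sigma_L^{-2})$, the
task is equivalent to estimating $X$. This is the quadratic Gaussian
CEO problem, for which Oohama \cite{Oohama05} and Prabhakaran, Tse and
Ramchandran \cite{PTR} proved that Gaussian test channels are optimal.
Tavildar, Viswanath and Wagner \cite{TVW} proved the same when the
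decoder wants one node of a Gauss-Markov tree. Placing that node
between $X$ and $Y_i$ covers the cone spanned by
$(\sigma_1^{-2},\cdots,\sigma_L^{-2})$ and the $i$th coordinate
vector. For $L=2$ these cones fill the positive quadrant, and Wagner,
Tavildar and Viswanath \cite{WTV} solved the two-encoder problem for
any number of functions with nonnegative coefficients. For $L\geq 3$
the cones form a null set, which in general misses even the plain
average of the observations. The other exact results known to us for
$L\geq3$ assume symmetry, high resolution, weak dependence or a
matching condition \cite{WTV,WCW,YZX,Oohama14,WangChen}. Some
restriction on the signs in (\ref{target}) is unavoidable, since
lattice codes beat Gaussian test channels for the difference of two
strongly correlated observations \cite{KP,Wagner}. We prove that no
other restriction is needed.

The proof uses a change of variables by a monotone map together with
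the concavity of $\log\det$. This device comes from the transportation
proofs of Barthe \cite{Barthe} and Rioul \cite{Rioul}. Applied to a
single posterior mean, it gives a mean-square version of Courtade's
strong entropy power inequality \cite{Courtade}, from which Courtade
rederived the two-encoder converse. What is new here is a combination
of all the posterior means with Brenier maps that is tight at every
boundary point of the region.

Section II determines the rate-distortion region. Section III shows
that independent Gaussian components cannot always be coded
separately. Section IV contains concluding remarks.

Logarithms are natural. Boldface letters denote random $n$-vectors,
$|\cdot|$ is the Euclidean norm, and $\nabla\psi$ is the Jacobian
matrix of a map $\psi$. We write $\cI_L=\{1,\cdots,L\}$,
$\cS^c=\cI_L\backslash\cS$, $C_{\cS}=(C_i)_{i\in\cS}$,
$R(\cS)=\sum_{i\in\cS}R_i$ and $x^+=\max(x,0)$. The conditional
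entropy power is $\mathsf{N}(\bU|C)=\exp(2h(\bU|C)/n)/(2\pi e)$. A
family of sets is a chain if it is totally ordered by inclusion.

\section{Computation of Positive Linear Functions}

Let $(\bX,\bY_1,\cdots,\bY_L)$ consist of $n$ independent copies of
$(X,Y_1,\cdots,Y_L)$, and put $\bY_0=\bX$. Fix matrices
$A_1,\cdots,A_K$, indexed by $\{0,\cdots,L\}$, that are \emph{doubly
nonnegative}, i.e., positive semidefinite with nonnegative entries.

\begin{definition}
A code consists of measurable maps
$f_i:\mathbb{R}^n\rightarrow\{1,\cdots,M_i\}$, $i\in\cI_L$. Its
messages are $C_i=f_i(\bY_i)$, with $C=C_{\cI_L}$, and its rates are
$R_i=\frac1n\log M_i$. Its error matrix is
\begin{equation*}
\hat D(i,j)=\frac1n\E\left\langle\bY_i-\E[\bY_i|C],\,
\bY_j-\E[\bY_j|C]\right\rangle,\quad 0\leq i,j\leq L,
\end{equation*}
and its distortions are $d_k=\tr(A_k\hat D)$. The region
$\mathcal{RD}$ is the closure of the set of tuples $(R,d)$ that are
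componentwise at least as large as those of some code.
\end{definition}

The conditional mean is the best decoder for all the $A_k$ at once.
For $A_k=aa^T$ with $a\geq0$, the distortion $d_k$ is the mean squared
error of $\sum_{i=0}^La_iY_i$. Coordinate vectors $a$ give constraints
on $X$ and on the individual observations.

\begin{definition}[Gaussian Berger-Tung region]
For $r\in\mathbb{R}_+^L$ and $\cS,\cT\subseteq\cI_L$, let
\begin{gather*}
\gamma_i=\sigma_i^2e^{-2r_i},\qquad
\lambda_i=\frac{\sigma_i^2-\gamma_i}{\sigma_i^4},\qquad
\frac{1}{V_{\cT}}=\frac{1}{\sigma_X^2}+\sum_{i\in\cT}\lambda_i,\qquad
V=V_{\cI_L},\\
t=\left(1,\frac{\gamma_1}{\sigma_1^2},\cdots,
\frac{\gamma_L}{\sigma_L^2}\right)^T,\qquad
D(r)=Vtt^T+\diag(0,\gamma_1,\cdots,\gamma_L),\\
F_{\cS}(r)=\log\frac{V_{\cS^c}}{V}+2\sum_{i\in\cS}r_i.
\end{gather*}
The region $\mathcal{G}$ consists of all $(R,d)$ for which some
$r\in\mathbb{R}_+^L$ satisfies
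\begin{equation}
2R(\cS)\geq F_{\cS}(r)\quad\forall\mbox{ nonempty }\cS\subseteq\cI_L,
\qquad d_k\geq\tr(A_kD(r))\quad\forall k.\label{region}
\end{equation}
\end{definition}

Let $W_i$ be $Y_i$ plus independent Gaussian noise, with
$I(Y_i;W_i|X)=r_i$. Then
$F_{\cS}(r)=2I(Y_{\cS};W_{\cS}|W_{\cS^c})$, and $D(r)$ is the
covariance of $(X,Y_1,\cdots,Y_L)$ given $W_{\cI_L}$. Hence
$\mathcal{G}\subseteq\mathcal{RD}$ by the Berger-Tung theorem
\cite{Berger,Tung,Oohama14}. Since (\ref{region}) implies
$r_i\leq R_i$, the set $\mathcal{G}$ is closed.

We turn to the converse. Given a code, define
\begin{equation*}
\hat r_i=\frac1nI(\bY_i;C_i|\bX),\qquad
\hat\gamma_i=\sigma_i^2e^{-2\hat r_i}=\mathsf{N}(\bY_i|\bX,C_i),\qquad
\hat V_{\cT}=\mathsf{N}(\bX|C_{\cT}),\qquad \hat V=\hat V_{\cI_L}.
\end{equation*}
All entropies involved are finite because the messages take finitely
many values. We shall use the semi-inner product
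\begin{equation*}
[\bU,\bU']=\frac1n\E\left\langle\bU-\E[\bU|C],\,\bU'-\E[\bU'|C]
\right\rangle,\qquad\|\bU\|^2=[\bU,\bU]\leq\frac1n\E|\bU|^2.
\end{equation*}
The first lemma contains the two standard ingredients of the CEO
converse. We include a short proof for completeness.

\begin{lemma}[\cite{Oohama05,PTR}]\label{lem:ceo}
For every code and all $\cS,\cT\subseteq\cI_L$,
\begin{align}
2R(\cS)&\geq\log\frac{\hat V_{\cS^c}}{\hat V}
+2\sum_{i\in\cS}\hat r_i,\label{rate}\\
\frac{1}{\hat V_{\cT}}&\leq\frac{1}{\sigma_X^2}
+\sum_{i\in\cT}\frac{\sigma_i^2-\hat\gamma_i}{\sigma_i^4}.
\label{oohama}
\end{align}
\end{lemma}
\begin{IEEEproof}
The messages are independent given $\bX$, so
$nR(\cS)\geq H(C_{\cS}|C_{\cS^c})=I(\bX;C_{\cS}|C_{\cS^c})
+\sum_{i\in\cS}H(C_i|\bX)$. This is (\ref{rate}).

For nonempty $\cT$, let $\mathbf{P}=\sum_{i\in\cT}\bY_i/\sigma_i^2$
and $1/\xi=\sigma_X^{-2}+\sum_{i\in\cT}\sigma_i^{-2}$. Then
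$\bX-\xi\mathbf{P}\sim\mathcal{N}(0,\xi I)$ is independent of
$\bY_{\cT}$. Hence
\begin{equation*}
\hat V_{\cT}\geq\xi+\xi^2\mathsf{N}(\mathbf{P}|C_{\cT})
=\xi+\xi\hat V_{\cT}\mathsf{N}(\mathbf{P}|\bX,C_{\cT})
\geq\xi+\xi\hat V_{\cT}\sum_{i\in\cT}\frac{\hat\gamma_i}{\sigma_i^4}.
\end{equation*}
The two inequalities are the conditional entropy power inequality, and
the equality comes from expanding $h(\bX,\mathbf{P}|C_{\cT})$ in two
ways. Dividing by $\xi\hat V_{\cT}$ gives (\ref{oohama}).
\end{IEEEproof}

To use (\ref{rate}) one needs an upper bound on $\hat V$. In the CEO
problem the distortion constraint provides it. Here the decoder need
not estimate $\bX$, and the bound will come from the next lemma.

\begin{lemma}\label{lem:mono}
For each value $c$ of $C$, let
$\psi(\cdot,c):\mathbb{R}^n\rightarrow\mathbb{R}^n$ be continuously
differentiable with a symmetric positive definite Jacobian. Suppose
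that $\bPsi=\psi(\bX,C)$ is square integrable and that
$\log\det\nabla\psi(\bX,C)\geq\ell$ for an integrable random variable
$\ell$. Then
\begin{equation*}
\|\bPsi\|^2\geq\hat V\exp\left(\frac2n\E\ell\right).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The map $\psi(\cdot,c)$ is strictly monotone and hence injective. In
particular $\|\bPsi\|>0$. Let $\pi_c$ be the density of
$\mathcal{N}(\E[\bPsi|C=c],\|\bPsi\|^2I)$. By a change of variables,
$q(\mathbf{x}|c)=\pi_c(\psi(\mathbf{x},c))\det\nabla\psi(\mathbf{x},c)$
has integral at most one. Therefore
\begin{equation*}
h(\bX|C)\leq-\E\log q(\bX|C)
\leq\frac n2\log\left(2\pi e\|\bPsi\|^2\right)-\E\ell.
\end{equation*}
\end{IEEEproof}

We need two kinds of monotone maps. The first is the posterior mean.
Let $\bT_0=\bX$ and $\bar\gamma_0=0$, and for $i\in\cI_L$ let
\begin{equation*}
\bT_i=\E[\bY_i|\bX,C_i],\qquad
\bS_i=\frac{\bT_i-\bX}{\sigma_i^2},\qquad
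\Gamma_i=\mathrm{Cov}(\bY_i|\bX,C_i),\qquad
\bar\gamma_i=\frac1n\E\tr\Gamma_i.
\end{equation*}

\begin{lemma}\label{lem:mean}
The following statements hold.
\begin{itemize}
\item[(i)] For $i\in\cI_L$ and fixed $C_i$, the vector $\bT_i$ is a
smooth function of $\bX$ with Jacobian $\Gamma_i/\sigma_i^2\succ0$.
Moreover $\log\det\Gamma_i$ is integrable, and
$\log\hat\gamma_i\leq\frac1n\E\log\det\Gamma_i\leq\log\bar\gamma_i$.
\item[(ii)] For $i\in\cI_L$,
$\E[\bS_i|\bX,C_{\cI_L\backslash\{i\}}]=0$ and
$\frac1n\E|\bS_i|^2=(\sigma_i^2-\bar\gamma_i)/\sigma_i^4$.
\item[(iii)] For $0\leq i,j\leq L$,
$\hat D(i,j)=[\bT_i,\bT_j]+\bar\gamma_i1_{\{i=j\}}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Given $\bX=\mathbf{x}$ and $C_i=c$, the density of $\bY_i$ is
proportional to
\begin{equation*}
1_{\{f_i(\mathbf{y})=c\}}\exp\left(
\frac{\langle\mathbf{x},\mathbf{y}\rangle}{\sigma_i^2}
-\frac{|\mathbf{y}|^2}{2\sigma_i^2}\right).
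\end{equation*}
This is an exponential family with natural parameter
$\mathbf{x}/\sigma_i^2$, which gives the Jacobian. The entropy of this
density is an integrable function of $(\bX,C_i)$ with mean
$\frac n2\log(2\pi e\hat\gamma_i)$, and it is at most
$\frac12\log\det(2\pi e\Gamma_i)$. Also
$\log\det\Gamma_i\leq n\log(\tr\Gamma_i/n)$. Jensen's inequality now
gives (i).

We have $\sigma_i^2\bS_i=\E[\mathbf{N}_i|\bX,C_i]$, and $C_i$ is
independent of the other messages given $\bX$. This gives the first
claim in (ii). The second is the law of total variance for
$\mathbf{N}_i$. Finally, given $(\bX,C)$ the vectors $\bY_i$ are
independent, with means $\bT_i$ and covariances $\Gamma_i$. This gives
(iii).
\end{IEEEproof}

The second kind of map turns the posterior of $\bX$ given some of the
messages into a Gaussian law. We use the following result
\cite{Brenier,McCann,CEF}: for any two smooth, everywhere positive
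probability densities on $\mathbb{R}^n$, there is a convex function
whose gradient is a smooth diffeomorphism of $\mathbb{R}^n$ that
pushes the first density forward to the second.

\begin{lemma}\label{lem:brenier}
Let $\cT\subseteq\cI_L$ and $s>0$. There is a vector
$\bPhi=\phi(\bX,C_{\cT})$, smooth in $\bX$ with a symmetric positive
definite Jacobian, such that $\log\det\nabla\phi$ is integrable and
\begin{equation*}
\frac1n\E|\bPhi|^2=\frac1s,\qquad
\frac1n\E\log\det(s\nabla\phi)=-\frac12\log\frac{\hat V_{\cT}}{s}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The density $p(\mathbf{x}|c_{\cT})$ is proportional to the Gaussian
prior times the factors $\Pr(C_i=c_i|\bX=\mathbf{x})$, $i\in\cT$. It
is therefore smooth and positive. Let $\phi(\cdot,c_{\cT})$ be the
gradient map that pushes it to the density $\pi$ of
$\mathcal{N}(0,I/s)$. Then
$\log\det\nabla\phi=\log p(\bX|C_{\cT})-\log\pi(\bPhi)$. Both terms
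are integrable, and taking expectations completes the proof.
\end{IEEEproof}

The next lemma is the heart of the converse. It shows that a
stationary Gaussian test channel is optimal among all codes.

\begin{lemma}\label{lem:main}
Let $A$ be doubly nonnegative, and let $\nu_{\cS}\geq0$ be weights on
a chain of nonempty subsets of $\cI_L$. Put
$J(r)=\sum_{\cS}\nu_{\cS}F_{\cS}(r)+\tr(AD(r))$. Suppose that
$r\in\mathbb{R}_+^L$ satisfies
\begin{equation}
\frac{\partial J}{\partial r_i}(r)\geq0,\qquad
r_i\frac{\partial J}{\partial r_i}(r)=0,\qquad\forall i\in\cI_L.
\label{kkt}
\end{equation}
Then every code satisfies
\begin{equation*}
\Delta\triangleq\sum_{\cS}2\nu_{\cS}R(\cS)+\tr(A\hat D)-J(r)\geq0.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
\textit{Step 1: Consequences of stationarity.} At the point $r$, define
\begin{gather*}
\mu=\sum_{\cS}\nu_{\cS},\qquad
\mu_i=\sum_{\cS\ni i}\nu_{\cS},\qquad
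k_{\cS}=\frac{V_{\cS^c}}{V}\geq1,\qquad
u_i=\frac{V\gamma_i}{\sigma_i^4},\\
B=Vt^TAt,\qquad y_i=\sigma_i^2(At)_i,\qquad q_i=A(i,i)\gamma_i,\qquad
x_i=\mu-B-\sum_{\cS\not\ni i}\nu_{\cS}k_{\cS}.
\end{gather*}
Note that $B=V(At)_0+\sum_iu_iy_i$. Since $A$ has nonnegative entries
and $k_{\cS}\geq1$,
\begin{equation}
0\leq q_i\leq y_i,\qquad u_iy_i\leq B,\qquad B+x_i\leq\mu_i.
\label{signs}
\end{equation}
Direct differentiation gives
\begin{equation*}
\frac{\partial F_{\cS}}{\partial\log\gamma_i}
=k_{\cS}u_i1_{\{i\notin\cS\}}-u_i-1_{\{i\in\cS\}},\qquad
\frac{\partial\tr(AD)}{\partial\log\gamma_i}=u_iB+2u_iy_i+q_i.
\end{equation*}
Thus (\ref{kkt}) says that
\begin{equation}
\kappa_i\triangleq\frac12\frac{\partial J}{\partial r_i}
=\mu_i+u_ix_i-2u_iy_i-q_i\geq0,\qquad\kappa_ir_i=0.\label{kappa}
\end{equation}
If $y_i<x_i$, then (\ref{signs}) gives
$u_iy_i+q_i\leq B+y_i<\mu_i$, and so $\kappa_i>0$. We conclude that
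\begin{equation}
y_i<x_i\quad\Longrightarrow\quad u_iy_i+q_i<\mu_i\ \mbox{ and }\
r_i=\lambda_i=0.\label{silent}
\end{equation}

\textit{Step 2: Linear forms of Lemma \ref{lem:ceo}.} Measure the
deviation of the code from the test channel by
\begin{equation*}
g_i=\log\frac{\hat\gamma_i}{\gamma_i}=2(r_i-\hat r_i),\qquad
v=\log\frac{\hat V}{V},\qquad
v_{\cS}=\log\frac{\hat V_{\cS^c}}{V_{\cS^c}}.
\end{equation*}
Then $g_i\leq0$ whenever $r_i=0$, and
\begin{equation}
\bar\gamma_i\geq\hat\gamma_i\geq\gamma_i(1+g_i).\label{tangent}
\end{equation}
Inequality (\ref{rate}) reads
\begin{equation}
2R(\cS)-F_{\cS}(r)\geq v_{\cS}-v-\sum_{i\in\cS}g_i.\label{ratelin}
\end{equation}
By (\ref{oohama}) and (\ref{tangent}),
$1-v_{\cS}\leq e^{-v_{\cS}}\leq1-k_{\cS}\sum_{i\notin\cS}u_ig_i$. The
same argument applies to $v$. Hence
\begin{equation}
v_{\cS}\geq k_{\cS}\sum_{i\notin\cS}u_ig_i,\qquad
v\geq\sum_{i=1}^Lu_ig_i.\label{oolin}
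\end{equation}

\textit{Step 3: Construction of the map.} Let $\theta=(\mu-B)^+$ and
$M=B+\theta=\max(B,\mu)$. Since $t>0$, we have $B=0$ only if $A=0$.
So the lemma is trivial when $M=0$, and we assume $M>0$.

Split $\theta$ into parts $\theta_{\cS}\in[0,\nu_{\cS}k_{\cS}]$ by
filling the sets of the chain to capacity in increasing order of
inclusion. This is possible because
$\theta\leq\mu\leq\sum_{\cS}\nu_{\cS}k_{\cS}$. The sets that do not
contain $i$ are filled first, so
\begin{equation}
\sum_{\cS}\theta_{\cS}=\theta,\qquad
\sum_{\cS\ni i}\theta_{\cS}=x_i^+.\label{fill}
\end{equation}
Let $\eta_i=1$ if $y_i\geq x_i$ and $\eta_i=y_i/x_i$ otherwise, and
put $m_i=\eta_ix_i^+$. Then $0\leq m_i\leq y_i$. By (\ref{silent}),
$\eta_i\lambda_i=\lambda_i$ for every $i$.

Let $\bPhi_{\cS}=\phi_{\cS}(\bX,C_{\cS^c})$ be given by Lemma
\ref{lem:brenier} with $\cT=\cS^c$ and $s=V_{\cS^c}$. Define
\begin{equation*}
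\bT=\sum_{i=0}^L(At)_i\bT_i,\qquad
\bU_{\cS}=\bPhi_{\cS}-\sum_{i\in\cS}\eta_i\bS_i,\qquad
\bPsi=\bT+\sum_{\cS}\theta_{\cS}\bU_{\cS}.
\end{equation*}
By (\ref{fill}), the last vector can also be written as
\begin{equation}
\bPsi=(At)_0\bX+\sum_{i=1}^L\frac{(y_i-m_i)\bT_i+m_i\bX}{\sigma_i^2}
+\sum_{\cS}\theta_{\cS}\bPhi_{\cS},\label{positive}
\end{equation}
where all coefficients are nonnegative. We bound $\|\bPsi\|$ from
above using its definition and from below using (\ref{positive}).

\textit{Step 4: Upper bound.} Let $G=\sum_{i,j}A(i,j)[\bT_i,\bT_j]$.
Since $A\succeq0$, we have $(At)(At)^T\preceq(t^TAt)A$, and so
$V\|\bT\|^2\leq BG$. By Lemma \ref{lem:mean}(ii), the vectors
$\bPhi_{\cS}$ and $\bS_i$, $i\in\cS$, are pairwise orthogonal in
$L^2$. Together with (\ref{tangent}) this gives
\begin{equation*}
V\|\bU_{\cS}\|^2\leq\frac Vn\E|\bU_{\cS}|^2
\leq\frac{V}{V_{\cS^c}}+\sum_{i\in\cS}\eta_i^2(V\lambda_i-u_ig_i)
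=1-\sum_{i\in\cS}\eta_i^2u_ig_i.
\end{equation*}
By the Cauchy-Schwarz inequality,
$\|\bPsi\|^2/M\leq\|\bT\|^2/B+\sum_{\cS}\theta_{\cS}\|\bU_{\cS}\|^2$,
where the first term is absent if $B=0$. Using (\ref{fill}), we get
\begin{equation}
\frac VM\|\bPsi\|^2\leq G+\theta-\sum_{i=1}^L\eta_im_iu_ig_i.
\label{upper}
\end{equation}

\textit{Step 5: Lower bound.} Write $\bPsi=\psi(\bX,C)$. By
(\ref{positive}) and Lemma \ref{lem:mean}(i),
\begin{equation*}
\frac VM\nabla\psi=w_0I+\sum_{i=1}^Lw_i\frac{\Gamma_i}{\gamma_i}
+\sum_{\cS}w_{\cS}V_{\cS^c}\nabla\phi_{\cS},
\end{equation*}
with the nonnegative weights
\begin{equation*}
w_0=\frac VM\left((At)_0+\sum_{i=1}^L\frac{m_i}{\sigma_i^2}\right),
\qquad w_i=\frac{u_i(y_i-m_i)}{M},\qquad
w_{\cS}=\frac{\theta_{\cS}}{Mk_{\cS}}.
\end{equation*}
These weights sum to one. Indeed, $V/\sigma_i^2-u_i=V\lambda_i$ and
$m_i\lambda_i=x_i^+\lambda_i$, so $M$ times their sum equals
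\begin{equation*}
B+\sum_{i=1}^Lx_i^+V\lambda_i+\sum_{\cS}\frac{\theta_{\cS}}{k_{\cS}}
=B+\sum_{\cS}\theta_{\cS}V\left(\sum_{i\in\cS}\lambda_i
+\frac{1}{V_{\cS^c}}\right)=M.
\end{equation*}
Thus $\nabla\psi$ is positive definite. By the concavity of $\log\det$
and Lemmas \ref{lem:mean}(i) and \ref{lem:brenier},
$\log\det\nabla\psi$ is bounded below by an integrable $\ell$ with
\begin{equation*}
\frac1n\E\ell\geq\log\frac MV+\sum_{i=1}^Lw_ig_i
-\frac12\sum_{\cS}w_{\cS}v_{\cS}.
\end{equation*}
Lemma \ref{lem:mono} and $e^z\geq1+z$ now yield
\begin{equation}
\frac VM\|\bPsi\|^2\geq M+Mv+2\sum_{i=1}^Lu_i(y_i-m_i)g_i
-\sum_{\cS}\frac{\theta_{\cS}}{k_{\cS}}v_{\cS}.\label{lower}
\end{equation}

\textit{Step 6: Combining the bounds.} We have
$\tr(AD(r))=B+\sum_iq_i$. By Lemma \ref{lem:mean}(iii) and
(\ref{tangent}), $\tr(A\hat D)\geq G+\sum_iq_i(1+g_i)$. Combining
these with (\ref{ratelin}), (\ref{upper}) and (\ref{lower}), we obtain
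\begin{equation*}
\Delta\geq\sum_{\cS}\left(\nu_{\cS}-\frac{\theta_{\cS}}{k_{\cS}}\right)
v_{\cS}+(M-\mu)v
+\sum_{i=1}^L\left[u_i(2y_i-2m_i+\eta_im_i)+q_i-\mu_i\right]g_i.
\end{equation*}
The coefficients of $v_{\cS}$ and $v$ are nonnegative, so we may
substitute (\ref{oolin}). By (\ref{fill}),
\begin{equation*}
\sum_{\cS\not\ni i}(\nu_{\cS}k_{\cS}-\theta_{\cS})+M-\mu
=(\mu-B-x_i)-(\theta-x_i^+)+(B+\theta-\mu)=x_i^+-x_i.
\end{equation*}
Hence $\Delta\geq\sum_ic_ig_i$, where
\begin{equation*}
c_i=u_i(2y_i-2m_i+\eta_im_i+x_i^+-x_i)+q_i-\mu_i.
\end{equation*}
If $y_i\geq x_i$, then $\eta_i=1$ and $m_i=x_i^+$, so
$c_i=-\kappa_i\leq0$. By (\ref{kappa}), either $c_i=0$, or $r_i=0$ and
$g_i\leq0$. If $y_i<x_i$, then $m_i=y_i$ and
$c_i=\eta_iu_iy_i+q_i-\mu_i$. By (\ref{silent}), $c_i<0$ and
$g_i\leq0$. In both cases $c_ig_i\geq0$, and therefore $\Delta\geq0$.
\end{IEEEproof}

We do not know in advance that $\mathcal{G}$ is convex. The following
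lemma takes the place of a separating hyperplane.

\begin{lemma}\label{lem:mult}
Suppose that $(R,d)\notin\mathcal{G}$. Then there exist
$r\in\mathbb{R}_+^L$, numbers $\beta_k\geq0$, and weights
$\nu_{\cS}\geq0$ on a chain of nonempty sets, such that (\ref{kkt})
holds with $A=\sum_k\beta_kA_k$ and
\begin{equation*}
\sum_{\cS}2\nu_{\cS}R(\cS)+\sum_k\beta_kd_k<J(r).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

These lemmas yield our main result.

\begin{theorem}\label{thm:main}
For every $L$, all variances and all doubly nonnegative matrices
$A_1,\cdots,A_K$,
\begin{equation*}
\mathcal{RD}=\mathcal{G}.
\end{equation*}
Every point of this region can be achieved by Gaussian test channels,
without time sharing, in at most $2L-1$ Wyner-Ziv steps.
\end{theorem}
\begin{IEEEproof}
Suppose that the rates and distortions of some code lie outside
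$\mathcal{G}$. The matrix $A$ of Lemma \ref{lem:mult} is doubly
nonnegative, and $\sum_k\beta_kd_k=\tr(A\hat D)$. So Lemma
\ref{lem:mult} contradicts Lemma \ref{lem:main}. The set $\mathcal{G}$
is closed and is preserved when coordinates are increased, so
$\mathcal{RD}\subseteq\mathcal{G}$. The reverse inclusion was noted
above. The last claim follows from \cite[Section II]{ChenBerger},
where it is shown that, for a fixed test channel, every point on the
dominant face of the Berger-Tung rate region is achievable in at most
$2L-1$ steps.
\end{IEEEproof}

Remark: When $B\geq\mu$ we have $\theta=0$, and the posterior means
suffice. When $B<\mu$, the rates put more weight on $h(\bX|C)$ than
the distortions can control. The vectors $\bU_{\cS}$ supply the
difference. Subtracting $\bS_i$ threatens monotonicity, and
(\ref{silent}) shows that this can happen only for encoders that the
test channel leaves silent.

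The theorem can be restated without the hidden source. For a
zero-mean Gaussian vector $(Y_1,\cdots,Y_L)$ with inverse covariance
$\Omega$, the Gaussian Berger-Tung region is the union over diagonal
$\Lambda\succeq0$ of the sets
\begin{equation}
2R(\cS)\geq\log\frac{\det(\Omega+\Lambda)}
{\det(\Omega+\Lambda_{\cS^c})}\quad\forall\cS,\qquad
d_k\geq\tr\left(A_k(\Omega+\Lambda)^{-1}\right)\quad\forall k.
\label{general}
\end{equation}
Here $\Lambda_{\cS^c}$ is $\Lambda$ with the entries in $\cS$ set to
zero, and the $A_k$ are $L\times L$.

\begin{corollary}
Let $\Omega\succ0$ be a limit of matrices of the form $\Theta-bb^T$,
with $\Theta$ diagonal and $b>0$. Then (\ref{general}) gives the
rate-distortion region for all doubly nonnegative $A_1,\cdots,A_K$. In
particular, this holds for any three Gaussian sources with nonsingular
covariance and nonnegative partial correlations.
\end{corollary}
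\begin{IEEEproof}
If $\Omega=\Theta-bb^T\succ0$, then $\Omega^{-1}=\Theta^{-1}+cc^T$
with $c=\Theta^{-1}b/\sqrt{1-b^T\Theta^{-1}b}>0$. Dividing $Y_i$ by
$c_i$ gives the model of Theorem \ref{thm:main} and keeps the $A_k$
doubly nonnegative.

For a limit $\Omega^{(m)}\rightarrow\Omega$, fix a code and its
decoder. The decoder has finitely many outputs, so its distortions are
continuous in the source covariance. For each large $m$, the rates and
distortions of the code under $\Omega^{(m)}$ satisfy (\ref{general})
for some $\Lambda^{(m)}$. The constraint for $\cS=\{i\}$ implies
$2R_i\geq\log(1+\Lambda^{(m)}_{ii}/\Omega^{(m)}_{ii})$. So the
$\Lambda^{(m)}$ are bounded, and we can pass to a convergent
subsequence.

Finally, let $L=3$. If the off-diagonal entries of $\Omega$ are
negative, take $b_1^2=-\Omega_{12}\Omega_{13}/\Omega_{23}$, and define
$b_2$ and $b_3$ symmetrically. Zero entries are obtained as limits.
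\end{IEEEproof}

\section{Inseparability of Independent Components}

A single encoder can code the independent components of a Gaussian
vector separately without loss. This is the basis of reverse
water-filling, and it suggests that Theorem \ref{thm:main} should
extend to vector sources one component at a time. We now show that it
does not. A channel coding analogue is the inseparability of parallel
interference channels \cite{CadambeJafar}.

When the decoder wants sums, mixing components can help through
cancellation. For example, the three numbers $y_1+y_1'$, $y_1'-y_2$
and $y_2+y_2'$ determine both $y_1+y_2$ and $y_1'+y_2'$. In the
following example the decoder wants every variable, so there is
nothing to cancel.

Let $X$ and $X'$ be independent with variance $10$. Let $Y_1=X+N_1$,
$Y_2=X+N_2$ and $Y'=X'+N'$, with independent noises of unit variance.
Four encoders observe
\begin{equation}
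(Y_1,X'),\qquad(Y_2,X'),\qquad(X,Y'),\qquad(X,X'),\label{obs}
\end{equation}
respectively. Each of the five variables has its own mean squared
error constraint.

\begin{definition}
A code is \emph{separate} if each encoder sends two messages, one
computed from its observation of the component $(X,Y_1,Y_2)$ and one
from its observation of the component $(X',Y')$.
\end{definition}

\begin{theorem}\label{thm:insep}
There are distortion levels at which the minimum sum rate for
(\ref{obs}) is strictly smaller than the minimum sum rate of separate
codes. The same is true if every observation of $X$ or $X'$ in
(\ref{obs}) is corrupted by independent Gaussian noise of sufficiently
small variance.
\end{theorem}
\begin{IEEEproof}
Put $V=20/9$, $\gamma=9/10$ and $\delta=\gamma+V\gamma^2=27/10$.
Consider the cost
\begin{equation*}
\mathcal{J}=2\sum_{i=1}^4R_i+\frac{d_X}{5V}+\frac{3d_{X'}}{5V}
+\frac{3(d_{Y_1}+d_{Y_2}+d_{Y'})}{5\delta},
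\end{equation*}
and let $\mathcal{J}_0=2\log(10/V)+3\log(1/\gamma)+13/5$.

\textit{Separate codes have $\mathcal{J}\geq\mathcal{J}_0$.} The
messages about one component are independent of the other component
and its messages, so the two can be treated in turn. Let $C$ denote
the messages about the first component. Let $v=\log(\hat V/V)$ and
$g_i=\log(\hat\gamma_i/\gamma)$ for $i=1,2$. Since
$H(C)=I(\bX;C)+H(C_1|\bX)+H(C_2|\bX)$, twice the sum rate spent on
this component is at least
\begin{equation*}
\log(10/V)+2\log(1/\gamma)-v-g_1-g_2.
\end{equation*}
Lemmas \ref{lem:mono} and \ref{lem:mean} remain valid for $i=1,2$
when $C$ also contains functions of $\bX$. Applying them to $\bX$ and
to $\bT_i$ gives $d_X\geq\hat V$ and
$d_{Y_i}\geq\hat\gamma_i+\hat V\hat\gamma_i^2$; the latter also
follows from \cite{Courtade}. Since $V\gamma=2$,
\begin{equation*}
\frac{d_X}{V}\geq1+v,\qquad
\frac{d_{Y_i}}{\delta}\geq\frac{e^{g_i}+2e^{v+2g_i}}{3}
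\geq1+\frac23v+\frac53g_i.
\end{equation*}
With the weights $1/5,3/5,3/5$, the terms in $v,g_1,g_2$ cancel. For
the second component the weights $3/5,3/5$ give the same cancellation.
Adding the two bounds gives $\mathcal{J}\geq\mathcal{J}_0$.

\textit{A joint code has $\mathcal{J}<\mathcal{J}_0$.} Let encoder $i$
apply the test channel $\Lambda_i^{1/2}O_i+G_i$ to its observed pair
$O_i$, where $\Lambda_i\succ0$ is $2\times2$ and $G_i$ is standard
Gaussian. The Berger-Tung scheme achieves error covariance $P^{-1}$
and sum rate $\frac12\log(\det P/\det P_0)$, where $P_0$ and $P$ are
the prior and posterior precision matrices of the five variables.
Start from
\begin{equation*}
\Lambda_1=\Lambda_2=\diag\left(\tfrac19,\tfrac1{12}\right),\qquad
\Lambda_3=\diag\left(\tfrac3{40},\tfrac19\right),\qquad
\Lambda_4=\diag\left(\tfrac3{40},\tfrac1{12}\right).
\end{equation*}
Then $X$ and $X'$ have posterior variance $V$, the other three
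variables have posterior variance $\delta$, and
$\mathcal{J}=\mathcal{J}_0$.

Rescale all five variables to unit posterior variance, and let
$\rho=\sqrt{2/3}$. In the orders $(X,Y_1,Y_2)$ and $(X',Y')$, the
posterior covariances and the distortion weights become
\begin{equation*}
D=\begin{pmatrix}1&\rho&\rho\\ \rho&1&\rho^2\\ \rho&\rho^2&1
\end{pmatrix},\qquad
D'=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad
A=\diag\left(\tfrac15,\tfrac35,\tfrac35\right),\qquad A'=\tfrac35I.
\end{equation*}
With $w=6\rho/5$, the matrices $H=DAD$ and $H'=D'A'D'$ are
\begin{equation*}
H=\begin{pmatrix}1&w&w\\ w&1&\frac{14}{15}\\ w&\frac{14}{15}&1
\end{pmatrix},\qquad
H'=\begin{pmatrix}1&w\\ w&1\end{pmatrix}.
\end{equation*}
In the rescaled coordinates, give $\Lambda_i$ the off-diagonal entry
$\epsilon z_i$. It stays positive definite for small $\epsilon$. Let
$e_i$ and $e_i'$ be the coordinate vectors of the two variables seen
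by encoder $i$. Then
\begin{equation*}
P=\begin{pmatrix}D^{-1}&\epsilon E\\ \epsilon E^T&D'^{-1}
\end{pmatrix},\qquad E=\sum_{i=1}^4z_ie_ie_i'^T.
\end{equation*}
Expanding the Schur complements gives
\begin{align*}
\mathcal{J}-\mathcal{J}_0
&=\epsilon^2\tr\left(HED'E^T+DEH'E^T-DED'E^T\right)+O(\epsilon^4)\\
&=\epsilon^2z^TQz+O(\epsilon^4).
\end{align*}
Here $Q$ has unit diagonal, and $Q_{14}=Q_{24}=Q_{34}=w$. Also
$Q_{12}=14/15$ and $Q_{13}=Q_{23}=2\rho w-\rho^2=14/15$. For
$z=(1,1,1,-3w)^T$,
\begin{equation*}
z^TQz=3+6\cdot\frac{14}{15}-9w^2=\frac{43}{5}-\frac{216}{25}
=-\frac1{25}.
\end{equation*}
So $\mathcal{J}<\mathcal{J}_0$ for small $\epsilon\neq0$. At the
distortions attained by this test channel, separate codes need a sum
rate that is larger by at least $(\mathcal{J}_0-\mathcal{J})/2$.

\textit{Noisy observations.} Fixing the realization of the added noise
turns a separate code into a separate code for (\ref{obs}). Averaging
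over the realizations shows that $\mathcal{J}\geq\mathcal{J}_0$ still
holds. The cost of the fixed joint test channel is continuous in the
noise variance, so it stays below $\mathcal{J}_0$ when that variance
is small.
\end{IEEEproof}

Remark: With the added noise, each component is an instance of Theorem
\ref{thm:main}. The bound $\mathcal{J}_0$ applies to all separate
codes, not only to those based on Gaussian test channels. Thus the
rate-distortion regions themselves fail to add.

\section{Conclusion}

For observations of a scalar Gaussian source in independent Gaussian
noises, successive Wyner-Ziv coding is optimal for every family of
positive linear functions, at all rates. Neither hypothesis can simply
be dropped. Lattice codes can do better when the signs are mixed
\cite{KP}, and Theorem \ref{thm:insep} shows that the componentwise
extension to vector sources is false.

We have not solved the problem for a general Gauss-Markov tree with a
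distortion constraint at every node. Our proof uses the fact that sums
of monotone maps are monotone. In a deeper tree the posterior means
are composed as well as added, and in dimension $n>1$ composition does
not preserve monotonicity.

\appendix[Proof of Lemma \ref{lem:mult}]

For $r\in\mathbb{R}_+^L$, let $\tau(r)$ be the maximum of the
functions
\begin{equation}
F_{\cS}(r)-2R(\cS)\quad(\cS\neq\emptyset),\qquad
\tr(A_kD(r))-d_k\quad(1\leq k\leq K).\label{violations}
\end{equation}
The function $\tau$ is continuous. It tends to infinity with $|r|$,
because $F_{\{i\}}(r)\geq2r_i$. So it attains its minimum $\tau^*$ at
some $r$, and $\tau^*>0$ since $(R,d)\notin\mathcal{G}$. Call a
function in (\ref{violations}) active if its value at $r$ is $\tau^*$.

At $r$, no feasible direction has a negative directional derivative
for all active functions. By the minimax theorem, some convex
combination of the active functions has a nonnegative derivative in
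every feasible direction. Denote its coefficients by $(\nu,\beta)$.
Then (\ref{kkt}) holds, and
\begin{equation*}
J(r)-\sum_{\cS}2\nu_{\cS}R(\cS)-\sum_k\beta_kd_k=\tau^*>0.
\end{equation*}
The coefficient vectors with these properties form a compact set.
Choose one that maximizes $\sum_{\cS}\nu_{\cS}|\cS|^2$. It remains to
show that the support of $\nu$ is a chain.

Suppose that $\nu_{\cS},\nu_{\cT}>0$ and that neither set contains the
other. We can write
\begin{equation*}
F_{\cS}=-\log\left(1-V\sum_{i\in\cS}\lambda_i\right)
+2\sum_{i\in\cS}r_i,\qquad F_{\emptyset}=0.
\end{equation*}
Since $-\log(1-z)$ is convex and $\lambda_i\geq0$, the function
\begin{equation*}
\chi=F_{\cS\cup\cT}+F_{\cS\cap\cT}-F_{\cS}-F_{\cT}
\end{equation*}
is nonnegative on all of $\mathbb{R}_+^L$. As $\cS$ and $\cT$ are
active,
\begin{equation*}
\left[F_{\cS\cup\cT}(r)-2R(\cS\cup\cT)\right]
+\left[F_{\cS\cap\cT}(r)-2R(\cS\cap\cT)\right]=2\tau^*+\chi(r).
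\end{equation*}
Each bracket is at most $\tau^*$, and the second is zero if
$\cS\cap\cT=\emptyset$. Hence $\cS\cap\cT\neq\emptyset$, both
$\cS\cup\cT$ and $\cS\cap\cT$ are active, and $\chi(r)=0$. In
particular $r$ minimizes $\chi$ on $\mathbb{R}_+^L$, so (\ref{kkt})
also holds with $\chi$ in place of $J$.

Now subtract $\min(\nu_{\cS},\nu_{\cT})$ from $\nu_{\cS}$ and
$\nu_{\cT}$, and add it to $\nu_{\cS\cup\cT}$ and $\nu_{\cS\cap\cT}$.
This adds a positive multiple of $\chi$ to $J$. The new coefficients
therefore still define a convex combination of active functions that
satisfies (\ref{kkt}). But they have a strictly larger value of
$\sum_{\cS}\nu_{\cS}|\cS|^2$, which is a contradiction.

\end{document}
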